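\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{{\tt E}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{A short proof of the Blomer--Khan reciprocity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral reciprocity, moments of $L$-functions, Voronoi summation, contiguous relations}
\subjclass[2010]{Primary: 11M41, 11F72}

\begin{abstract}
A short proof is given of the formula of Blomer and Khan that interchanges the level and the Hecke twist in the mean value of $L(s,f\times F)L(w,f)$. It covers all coprime levels and twists, all admissible weights, and the Eisenstein case that yields the fourth moment. The analysis of the integral transform is reduced to one partial fraction decomposition.
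\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral reciprocity}
For coprime positive integers $c,d$, B\'ezout's identity can be written as
\begin{equation}\label{rec}
\frac{\bar d}{c}+\frac{\bar c}{d}\equiv\frac1{cd}\pmod 1 .
\end{equation}
Blomer and Khan \cite{BK} found that this congruence lifts to an identity between moments of $L$-functions of degree 8,
$$\sum_{f\text{ of level }q}L(s,f\times F)L(w,f)\lambda_f(\ell)\rightsquigarrow\sum_{f\text{ of level }\ell}L(s',f\times F)L(w',f)\lambda_f(q),$$
where $F$ is an automorphic form for ${\rm SL}_3(\mathbb Z)$ and
$$\textstyle s'=\frac12(1+w-s),\qquad w'=\frac12(3s+w-1).$$
The formal derivation is brief, but its justification occupies most of \cite{BK}. In this paper we show that the justification can be brief, too. We begin with the precise statement.

Let $F$ be a Hecke--Maa{\ss} cusp form for ${\rm SL}_3(\mathbb Z)$, or the Eisenstein series $\E_0$ with $L(s,\E_0)=\zeta(s)^3$. Let $\theta\leq5/14$ be an exponent towards the Ramanujan conjecture for $F$, with $\theta=0$ for $\E_0$, and let $\vartheta=7/64$ be the known exponent for ${\rm GL}(2)$, cf.\ \cite{BB}. The spectrum $\mathcal S(q)$ of level $q$ consists of the following objects $\pi$ of conductor $c_\pi\mid q$:
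\begin{itemize}
\item holomorphic newforms of weight $k\in2\mathbb N$, for which we put $\epsilon^-_\pi=0$;
\item Maa{\ss} newforms with spectral parameter $t\in\mathbb R\cup[-i\vartheta,i\vartheta]$ and parity $\epsilon_\pi^-$;
\item Eisenstein series $E_{t,\chi}$ with $t\in\mathbb R$ and $\chi$ primitive modulo $c_\chi$, for which $c_\pi=c_\chi^2$, $\epsilon^-_\pi=\chi(-1)$ and $L(w,\pi)=L(w+it,\chi)L(w-it,\bar\chi)$.
\end{itemize}
We put $\epsilon_\pi^+=1$ in all cases. The measure $d\pi$ counts the cusp forms and equals $dt/2\pi$ for each $\chi$. A pair $\h=(h,h^{\hol})$ is \emph{weakly admissible} if
$$h(-t)=h(t)\ll(1+|t|)^{-15}\quad(t\in\mathbb R\cup[-i\vartheta,i\vartheta]),\qquad h^{\hol}(k)\ll k^{-15}\quad(k\in2\mathbb N),$$
and $\h(\pi)$ stands for $h(t)$ or $h^{\hol}(k)$. The narrower class of \emph{admissible} pairs is recalled in Section \ref{admissible}. For $(q,\ell)=1$ and $\Re s,\Re w\neq1$ let
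\begin{equation}\label{moment}
\mathcal M^{\pm}_{q,\ell}(s,w;\h):=\frac{\phi(q)}{q^2}\int_{\mathcal S(q)}\epsilon_\pi^{\pm}\frac{L(s,\pi\times F)L(w,\pi)}{L(1,\Ad^2\pi)}\tilde L_q(s,w,\pi\times F)\frac{\Lambda_\pi(\ell;w)}{\ell^w}\h(\pi)\,d\pi ,
\end{equation}
where $\Lambda_\pi(\ell;w)=\sum_{ab=\ell}\mu(a)a^{-w}\lambda_\pi(b)$. For Eisenstein series the denominator means $|L(1+2it,\chi^2)|^2$; in all cases its ramified Euler factors are normalized by \eqref{rho}. The finite Euler product $\tilde L_q$ is given in \eqref{localq}. It equals 1 if $c_\pi=q$, and it is $O(q^{\theta+\varepsilon})$ for $\Re s,\Re w\geq1/2$.

\begin{theorem}[Blomer--Khan]\label{thm1}
Suppose that $\h$ is admissible, $(q,\ell)=1$ and $1/2\leq\Re s\leq\Re w<3/4$. Then
\begin{equation}\label{final}
\mathcal M^+_{q,\ell}(s,w;\h)=\mathcal N_{q,\ell}(s,w;\h)+\sum_\pm\mathcal M^\pm_{\ell,q}(s',w';\mathscr T^\pm_{s',w'}\h).
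\end{equation}
The pairs $\mathscr T^\pm_{s',w'}\h$, defined in \eqref{trafo}, are weakly admissible. The main term, defined in \eqref{main}, satisfies
\begin{equation}\label{bound}
\mathcal N_{q,\ell}(s,w;\h)\ll_{s,w,\h,F,\varepsilon}\begin{cases}\ell^{\theta-1+\varepsilon}+q^{\theta-1+\varepsilon},&F\text{ cuspidal},\\ (q\ell)^{\varepsilon}(\ell^{-1}+q^{-1}),&F=\E_0.\end{cases}
\end{equation}
\end{theorem}

This is \cite[Theorem 1]{BK}, with the same test functions and the same transform. A comparison with the arXiv text of \cite{BK} calls for three comments.

1) The first bound in \eqref{bound} is printed there also for $F=\E_0$, while the second is the one that is proved and applied. The factor $(q\ell)^\varepsilon$ is necessary. Indeed, if $\ell=1$, $q$ is prime, $s=w=1/2$ and $\h>0$, then the left side of \eqref{final} is $\gg(\log q)^6$ by \cite{KMV}, and the dual moments tend to 0.

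2) As in \cite[Section 9]{BK}, the factors $\tilde L_q$ are defined so that the moment equals the Dirichlet series \eqref{dirichlet}, which does not depend on a choice of basis. This also dictates the sign $\chi(-1)$ in $\mathcal M^-$, which is not displayed in \cite{BK}.

3) Our main term does not contain the summand $\mathcal N^{(1)}$ of \cite[Section 8]{BK}. It cancels against a residue of the dual series, which is crossed in the last contour shift of that section but is not recorded there. This has no effect on the applications in \cite{BK}.

Other approaches are based on periods. Nunes \cite{Nu} derived the formula, over any number field, from the invariance of $F$ under a Weyl element. His version at the central point requires $F$ to be cuspidal and has one fixed archimedean weight; see \cite{JN} for higher rank. Yang \cite{Ya1} proved a period identity that includes Eisenstein series and made it explicit for spherical weights, and in \cite{Ya2} he obtained a different formula for the fourth moment. These results reach further than Theorem \ref{thm1} in other directions. To deduce Theorem \ref{thm1} from a period identity, one still has to realize a given admissible $\h$ by a test vector, and to control the dual weight and the degenerate terms. For related formulae in the archimedean aspect see \cite{BLM,HK}.

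\subsection{The methods}
We keep the skeleton of \cite{BK}, which builds on \cite{Li,Kh}: the formulae of Kuznetsov and Voronoi, then \eqref{rec}, then both formulae backwards. The regrouping in Lemma \ref{regroup} and the continuation in Lemma \ref{cont} are also ideas from \cite{BK}. The four long computations of that paper are replaced as follows.

\emph{The integral transform.} The ${\rm GL}(3)$ Hankel transform $\psi$ of a Bessel function oscillates like $e(-x)$, and \eqref{rec} removes this oscillation. This is familiar from \cite{CI,Li}, where it comes from stationary phase. We express it by an exact identity: applying $x\frac d{dx}+2s$ to $e(x)\psi(x)$ gives a function of the same kind that decays faster by a factor $1/x$. The reason is the contiguous relation \eqref{contig}, which resembles the recurrences for Wilson polynomials \cite{Wi}. Iteration yields both the continuation and the decay of the transform. No oscillatory integral has to be estimated and no hypergeometric integral has to be evaluated.

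\emph{The polar terms.} We prove reciprocity for each pair of moduli $(c,d)$ separately. One pole then cancels by symmetry. At the other, additive characters may be replaced with Ramanujan sums, which leaves an Euler product that is needed only to first order. No Laurent coefficient is computed.

\emph{The oldforms.} We use the reproducing kernel of an oldclass in place of an orthonormal basis. It has the same closed form for cusp forms and Eisenstein series.

\emph{The local factors.} With this kernel, a single estimate covers the entire spectrum as well as the non-unitary Eisenstein series in the main term.

The inputs are the Kuznetsov and Voronoi formulae and standard facts on newforms and $L$-functions. No result of \cite{BK} is used in the proof.

\subsection{A roadmap}
Sections \ref{kuz} and \ref{vor} state the summation formulae, and Section \ref{multiple} sets up the sum over the moduli. The key step is carried out in Sections \ref{admissible} and \ref{integral}. Section \ref{prelim} proves reciprocity for sums of Kloosterman sums. These are converted into moments in Section \ref{local} and continued to the critical strip in Section \ref{proof}.

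\subsection{Notation and conventions}
The map $(s,w)\mapsto(s',w')$ is an involution, and
$$w=s+2s'-1,\qquad w'=s'+2s-1,\qquad s+w=s'+w'.$$
We fix a sufficiently small $\eta>0$ and work on the convex domains
$$\Omega=\{(s,w):\tfrac12-\eta<\Re s,\Re s'<4\},\qquad\Omega_0=\{(s,w):3<\Re s,\Re s'<4\}.$$
On $\Omega$ we have $\Re w,\Re w'>1/2-3\eta$. In exponents, $O(\eta)$ has an absolute implied constant. Other implied constants may depend on $F,\h,\eta$ and, locally uniformly, on $s,w$. A bounded factor for each prime $p\mid n$ is absorbed in $n^\eta$ without comment. We write $\int_{(\sigma)}$ for an integral over the vertical line with real part $\sigma$, and $\widehat H(u)=\int_0^\infty H(x)x^{u-1}dx$.

\section{The Kuznetsov formula}\label{kuz}

\subsection{Fourier coefficients of oldforms}
Fix $\pi$ and a prime $p$. Put $\lambda=\lambda_\pi(p)$, and let $\chi_0=0$ if $p\mid c_\pi$ and $\chi_0=1$ otherwise, so that
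$$L(X):=\sum_{j\geq0}\lambda_\pi(p^j)X^j=(1-\lambda X+\chi_0X^2)^{-1}.$$
We give power series the inner product for which the monomials $(\sqrt pX)^j$ are orthonormal. Let $V_n$ be the span of $L,XL,\dots,X^nL$, and let
$$K_n(X,Y)=\sum_{i,j}\kappa_{p,n}(i,j)X^iY^j:=\|L\|^2\sum_gg(X)g(Y),$$
where $g$ runs through a real orthonormal basis of $V_n$. Thus $K_0=L(X)L(Y)$, and we put $K_n=0$ for $n<0$. Bessel's inequality gives $|\kappa_{p,n}(i,j)|\leq\|L\|^2p^{(i+j)/2}$. The next lemma takes the place of the explicit bases in \cite{ILS,BM}.

\begin{lemma}\label{kernel}
Let $\rho=\lambda\sqrt p/(p+\chi_0)$. For $n\geq1$ we have
$$(1-\rho^2)K_n(X,Y)=\sum_{j=0}^{n-2}\frac{(pXY)^j}{1-\chi_0p^{-2}}+(pXY)^{n-1}\big(1-\rho\sqrt p(X+Y)+pXY\big)L(X)L(Y).$$
\end{lemma}

\textbf{Proof.} Multiplication by $\sqrt pX$ is an isometry. Pairing the identity $L=1+\lambda XL-\chi_0X^2L$ with $XL$ and with itself, we obtain
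$$\langle L,\sqrt pXL\rangle=\rho\|L\|^2,\qquad\|L\|^{-2}=(1-\chi_0p^{-2})(1-\rho^2).$$
Inverting the Gram matrix of $L,\sqrt pXL$ gives the case $n=1$. For $n\geq2$ we have $1\in V_n$, so $V_n$ is the orthogonal sum of $\mathbb C$ and $XV_{n-1}$. Hence $K_n=\|L\|^2+pXYK_{n-1}$, and the lemma follows by induction. \qed\medskip

The forms of level $N$ belonging to $\pi\in\mathcal S(N)$ are spanned by $f(Mz)$, $M\mid N/c_\pi$, where $f$ is the newform. Taking Fourier coefficients identifies this space with $\bigotimes_pV_{v_p(N/c_\pi)}$, and the identification preserves inner products up to a scalar. This is the standard description of the invariant inner product in the Kirillov model; see \cite[Section 2.2]{MV}, and \cite[Section 8]{Yo} for Eisenstein series in classical terms. With $\iota(N)=N\prod_{p\mid N}(1+1/p)$, the newform enters the Kuznetsov formula of level $N$ with the harmonic weight
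\begin{equation}\label{rho}
\omega_N(\pi)=\frac{\prod_{p\mid c_\pi}(1-p^{-2})}{\iota(N)L(1,\Ad^2\pi)}.
\end{equation}
The Euler factors of $L(1,\Ad^2\pi)$ at $p\mid c_\pi$ are a matter of convention, and we fix them by \eqref{rho}. For $m,n\in\mathbb N$ the spectral side of the Kuznetsov formula is therefore
\begin{equation}\label{defA}
\mathcal A_N(\pm m,n;\h)=\int_{\mathcal S(N)}\epsilon^\pm_\pi\,\omega_N(\pi)\prod_p\kappa_{p,v_p(N/c_\pi)}\big(v_p(m),v_p(n)\big)\,\h(\pi)\,d\pi .
\end{equation}

\subsection{The two directions of the formula}
We quote the following from \cite[Chapters 14 and 16]{IK} and \cite[Theorem 1]{DI}. Let $\h$ be weakly admissible, and suppose that for some $\varepsilon>0$
\begin{equation}\label{kuzcond}
h\text{ is holomorphic and }O((1+|t|)^{-2-\varepsilon})\text{ in }|\Im t|<1/2+\varepsilon.
\end{equation}
Then
\begin{equation}\label{kuz1}
\mathcal A_N(m,n;\h)=\delta_{m,n}\mathscr N\h+\sum_{N\mid C}\frac{S(m,n,C)}C\,\mathscr K\h\Big(\frac{\sqrt{mn}}C\Big),
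\end{equation}
where
\begin{align*}
\mathscr N\h&=\int_{\mathbb R}h(t)\,t\tanh(\pi t)\frac{dt}{2\pi^2}+\sum_{k\in2\mathbb N}\frac{k-1}{2\pi^2}h^{\hol}(k),\\
\mathscr K\h(x)&=\frac i\pi\int_{\mathbb R}J_{2it}(4\pi x)\frac{t\,h(t)}{\cosh(\pi t)}dt+\sum_{k\in2\mathbb N}i^k\frac{k-1}\pi h^{\hol}(k)J_{k-1}(4\pi x).
\end{align*}
We state the other direction in terms of the Mellin transforms of the Bessel kernels,
\begin{align*}
\mathcal J^+(u,t)&=(2\pi)^{-u}\Gamma(\tfrac u2+it)\Gamma(\tfrac u2-it)\cos(\pi u/2),\\
\mathcal J^-(u,t)&=(2\pi)^{-u}\Gamma(\tfrac u2+it)\Gamma(\tfrac u2-it)\cosh(\pi t),\\
\mathcal J^{\hol}(u,k)&=\pi i^k(2\pi)^{-u}\Gamma(\tfrac{k-1+u}2)/\Gamma(\tfrac{k+1-u}2).
\end{align*}
For $\diamondsuit\in\{+,-,\hol\}$ put
$$\mathscr L^\diamondsuit W=\int_{(1/4)}\mathcal J^\diamondsuit(u,\cdot)W(u)\frac{du}{2\pi i}.$$
If $H$ is of class $C^4$ and $x^jH^{(j)}(x)\ll\min(x^4,x^{-4})$ for $j\leq4$, then
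\begin{equation}\label{kuz2}
\sum_{N\mid C}\frac{S(\pm m,n,C)}CH\Big(\frac{\sqrt{mn}}C\Big)=\mathcal A_N\big(\pm m,n;(\mathscr L^\pm W,\mathscr L^{\hol}W)\big),\qquad W(u)=\widehat H(-u).
\end{equation}

\begin{lemma}\label{decay}
If $W$ is holomorphic and $O((1+|u|)^{-18})$ in $-16\leq\Re u\leq1/4$, then $(\mathscr L^\pm W,\mathscr L^{\hol}W)$ is weakly admissible.
\end{lemma}

\textbf{Proof.} In the holomorphic case write $t=(k-1)/2i$. All three kernels satisfy $(t^2+u^2/4)\mathcal J^\diamondsuit(u,\cdot)=\pm4\pi^2\mathcal J^\diamondsuit(u+2,\cdot)$ with a suitable sign. A contour shift gives
$$t^2\mathscr L^\diamondsuit W=\mathscr L^\diamondsuit\big[\pm4\pi^2W(u-2)-\tfrac14u^2W(u)\big].$$
We apply this eight times. Since $2\vartheta<1/4$, Stirling's formula shows that the kernels are bounded on $\Re u=1/4$, uniformly in $t$ and $k$. Hence $\mathscr L^\diamondsuit W\ll(1+|t|)^{-16}$. \qed

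\section{The Voronoi formula}\label{vor}

The Fourier coefficients $A(n,m)\ll(nm)^{\theta+\eta}$ of $F$ are multiplicative, and $A_{j,b}:=A(p^j,p^b)$ is the Schur polynomial of the partition $(j+b,b,0)$ in the Satake parameters, cf.\ \cite{Go}. We have
\begin{equation}\label{hecke}
A(n,m)=\sum_{r\mid(n,m)}\mu(r)A(n/r,1)A(1,m/r).
\end{equation}
Let $Q_p(T)=1-A_{1,0}T+A_{0,1}T^2-T^3$ and $A_{-1,b}=A_{j,-1}=0$. The sequence $(A_{j,b})_{j\geq-1}$ satisfies the linear recurrence given by $Q_p$. Together with the Hecke relation $A_{1,0}A_{j,b}=A_{j+1,b}+A_{j-1,b+1}+A_{j,b-1}$ this gives
\begin{equation}\label{three}
Q_p(T)\sum_{i\geq0}A_{j+i,b}T^i=A_{j,b}-(A_{j-1,b+1}+A_{j,b-1})T+A_{j-1,b}T^2.
\end{equation}

The archimedean parameters of $F$ satisfy $\mu_1+\mu_2+\mu_3=0$ and $|\Re\mu_j|\leq\theta$. For $\delta\in\{0,1\}$ and $\Gamma_{\mathbb R}(z)=\pi^{-z/2}\Gamma(z/2)$ put
$$\gamma_\delta(z)=\prod_{j=1}^3i^\delta\frac{\Gamma_{\mathbb R}(z+\mu_j+\delta)}{\Gamma_{\mathbb R}(1-z-\mu_j+\delta)},\qquad P(z)=\prod_{j=1}^3(z+\mu_j).$$
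The index of $\gamma_\delta$ is read modulo 2. The function $\gamma_\delta$ is holomorphic in $\Re z>\theta$, and $1/\gamma_\delta$ is holomorphic in $\Re z<1-\theta$. In vertical strips we have $|\gamma_\delta(z)|\asymp|z|^{3\Re z-3/2}$ for large $|\Im z|$. The recursion of the gamma function gives
\begin{equation}\label{gamma}
\frac{2\pi i}{\gamma_{\delta+1}(z-1)}=\frac{P(z-1)}{4\pi^2\gamma_\delta(z)}.
\end{equation}

For $c,d,m\in\mathbb N$ with $(c,d)=1$ define, for $\Re z\leq-1/2$ and $\Re z\geq3/2$ respectively,
\begin{align*}
\Phi_\delta(c,d,m;z)&=\sum_{n\neq0}\sgn(n)^\delta A(m,|n|)\,e\Big(\frac{n\bar d}c\Big)\Big|\frac n{cd}\Big|^{z-1},\\
\Xi^\pm(c,d,m;z)&=c\sum_{n_1\mid cm}\sum_{n_2\geq1}\frac{A(n_2,n_1)}{n_1n_2}S\Big(\pm md,n_2,\frac{mc}{n_1}\Big)\Big(\frac{n_2n_1^2d}{c^2m}\Big)^{1-z}.
\end{align*}
The Voronoi formula is the identity of meromorphic functions
\begin{equation}\label{voronoi}
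\Phi_\delta(c,d,m;z)=\gamma_\delta(z)\big(\Xi^+(c,d,m;z)+(-1)^\delta\,\Xi^-(c,d,m;z)\big).
\end{equation}
It is due to Miller and Schmid \cite{MS} for cusp forms; a version that includes $\E_0$ is \cite[Theorem 1.3 and Example 1.8]{KZ}.

To locate the poles, let $g$ be a function on $\mathbb Z/M\mathbb Z$. We sort $\sum_{n\geq1}A(m,n)g(n)n^{-v}$ by $r=(n,M)$ and expand $g$, as a function of $n/r$, into characters $\chi$ modulo $M/r$. By \eqref{three} for the dual form $\tilde F$, each character contributes $L(v,\tilde F\times\chi)$ times a Dirichlet polynomial. The same holds with $F$ and $\tilde F$ interchanged. Hence $\Phi_\delta$ and $\Xi^\pm$ grow polynomially in vertical strips. They are entire, except that for $F=\E_0$ the principal characters may produce a pole of $\Phi_\delta$ at $z=0$ and a pole of $\Xi^\pm$ at $z=1$. By \eqref{voronoi} and the Phragm\'en--Lindel\"of principle,
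\begin{equation}\label{convex}
\Xi^\pm(c,d,m;z)\ll_{c,d,m}|z|^3\qquad(-1/2\leq\Re z\leq3/2,\ |\Im z|\geq1).
\end{equation}
Let $r_d(n)$ be the Ramanujan sum, and let $\Phi^\flat(d,m;z)$ be the continuation of
$$\sum_{n\geq1}A(m,n)\frac{r_d(n)}{\phi(d)}n^{z-1}.$$

\begin{lemma}\label{poles}
Let $F=\E_0$.\\
{\rm a)} The difference $\Phi_0(c,d,m;z)-\Phi_0(d,c,m;z)$ vanishes to order at least $3$ at $z=1$.\\
{\rm b)} Both $\Phi_1(d,c,m;z)$ and $\Phi_0(d,c,m;z)-2(cd)^{1-z}\Phi^\flat(d,m;z)$ are holomorphic at $z=0$.
\end{lemma}

\textbf{Proof.} a) Put $v=1-z$ and $M=cd$. By \eqref{hecke}, the difference is a finite combination, with entire coefficients, of series $\sum_{n\geq1}\tau_3(n)g(n)n^{-v}$ in which $g$ is even, has period $M$ and satisfies $g(0)=0$. In terms of the Hurwitz zeta function such a series equals
$$M^{-3v}\sum_{0<b_1,b_2,b_3<M}g(b_1b_2b_3)\prod_{j=1}^3\frac{\zeta(v,b_j/M)+\zeta(v,1-b_j/M)}2 .$$
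Each of the three factors vanishes at $v=0$, because $\zeta(0,x)=1/2-x$.

b) Averaging $e(\pm n\bar c/d)$ over the reduced classes $c$ modulo $d$ does not change the contribution of the principal characters, and the average is $r_d(n)/\phi(d)$. \qed

\section{A multiple Dirichlet series}\label{multiple}

For a function $f(c,d,m)$ we write
\begin{equation}\label{average}
[f]_{q,\ell}:=\sum_{(c,d)=1}\ \sum_{\substack{m\geq1\\ q\mid mc,\ \ell\mid md}}\frac{f(c,d,m)}{c^{2s}d^{2s'}m^{s+w}}.
\end{equation}
The weights and the summation conditions are symmetric under $(c,q,s,w)\leftrightarrow(d,\ell,s',w')$. The Kuznetsov formula will lead to the sums
$$\mathcal E^\pm_{q,\ell}(s,w;H):=\sum_{\ell\mid r}\sum_{q\mid n_1C}\sum_{n_2}\frac{A(n_2,n_1)S(\pm r,n_2,C)}{n_2^sn_1^{2s}r^wC}H\Big(\frac{\sqrt{rn_2}}C\Big).$$

\begin{lemma}\label{regroup}
Let $(s,w)\in\Omega_0$ and $H(x)=\int_{(3/2)}a(z)x^{2s-2z}\frac{dz}{2\pi i}$ with $a$ integrable. Then
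$$\mathcal E^\pm_{q,\ell}(s,w;H)=\Big[\int_{(3/2)}a(z)\,\Xi^\pm(c,d,m;z)\frac{dz}{2\pi i}\Big]_{q,\ell}.$$
\end{lemma}

\textbf{Proof.} After inserting the integral, everything converges absolutely by the trivial bound for Kloosterman sums. Put $m=(n_1C,r)$, $n_1C=mc$ and $r=md$. Then the two sides agree term by term. \qed\medskip

For $F=\E_0$ we also need
$$Z_{q,\ell}(z):=\big[(cd)^{1-z}\Phi^\flat(d,m;z)\big]_{q,\ell}.$$
For $|z|\leq1/4$ the quotient $\Phi^\flat(d,m;z)/\zeta(1-z)^3$ is a product over $p\mid dm$ of size $O(dm)$. So for $(s,w)\in\Omega_0$ the series converges locally uniformly in $0<|z|\leq1/4$. For cuspidal $F$ we put $Z_{q,\ell}=0$.

\begin{lemma}\label{euler}
Let $F=\E_0$ and $(q,\ell)=1$. Then $Z_{q,\ell}(z)$ is the product of
\begin{equation}\label{Z0}
\frac{\zeta(2s+z-1)\zeta(1-z)^3\zeta(s+w)^3\zeta(2s')^3\zeta(s+w+2z)}{\zeta(2s'+z)\zeta(s+w+z)^3}
\end{equation}
and a function that is holomorphic and $O(\ell^{-1}(q\ell)^{O(\eta)})$ for $(s,w)\in\Omega$, $|z|<\eta$.
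\end{lemma}

\textbf{Proof.} For $\Re z<0$ the series is an Euler product. Consider its factor at $p$, so that $c,d,m,n$ are powers of $p$. Put $x=p^{1-z-2s}$ and $y=p^{1-z-2s'}$, and note that $|x|,|y|\leq p^{3\eta}$ in the stated region. We multiply the factor by $1-x$ and sum over $c$. For $d=1$ this gives $x^j$ with $j=\max(0,v_p(q)-v_p(m))$, and for $d>1$ it gives $1-x$ or $0$. Since $|r_d(n)|/\phi(d)\leq2(n,d)/d$, the terms with given $m,d$ now contribute $O(p^{O(\eta)v_p(q)}(md)^{-1+O(\eta)})$. The result is thus holomorphic. It is $O(p^{O(\eta)v_p(q)})$ for $p\mid q$ and $O(p^{(-1+O(\eta))v_p(\ell)})$ for $p\mid\ell$. For $p\nmid q\ell$ it equals
$$1+3p^{z-1}+3p^{-s-w}+(1-x)y(3p^{z-1}-p^{-1})+O(p^{-2+O(\eta)}).$$
The first zeta factor in \eqref{Z0} accounts for $1-x$. The others have arguments of real part at least $1-O(\eta)$, and they match the displayed terms because $2s+2s'=1+s+w$. \qed

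\section{Admissible functions}\label{admissible}

Following \cite[Section 6]{BK}, a weakly admissible pair $\h$ with \eqref{kuzcond} is \emph{admissible} if $H=\mathscr K\h$ has one of two forms:
\begin{itemize}
\item $H=\mathscr K(h_1,0)$, where in the strip $|\Im t|<500$ the function $h_1$ is even, holomorphic, $O((1+|t|)^{-502})$, and vanishes at the zeros of $\cosh(\pi t)$;
\item $H(x)=\alpha_0J_a(4\pi x)(4\pi x)^{-b}+\sum_{a-b<k\in2\mathbb N}\alpha_kJ_{k-1}(4\pi x)$, where $a,b\in\mathbb N$, $a-b\geq500$ and $\alpha_k\ll k^{-502}$.
\end{itemize}
In the first case we move the $t$-contour to $\Im t=-250$. Then in both cases
\begin{equation}\label{measure}
H(x)=\int J_\nu(4\pi x)(2\pi x)^{-b}\,d\mathfrak m(\nu,b),\qquad\int|\nu|^{400}e^{\pi|\Im\nu|/2}\,|d\mathfrak m|<\infty,
\end{equation}
for a complex measure $\mathfrak m$. On its support $b\geq0$ is a bounded integer, $\Re\nu-b\geq500$, and either $\nu$ is real or $\Re\nu=500$. Nothing else about $H$ will be used. For $0<\Re s<4$ put
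$$B_{\nu,b}(z)=(2\pi)^{2s-2z}\frac{\Gamma(z-s+\frac{\nu-b}2)}{\Gamma(1-z+s+\frac{\nu+b}2)},\qquad a_0(z)=\int B_{\nu,b}(z)\,d\mathfrak m(\nu,b).$$

Let $X,Y$ be the arguments of the upper and the lower gamma function. Suppose that $\Re X,\Re Y\geq1$, that $\Re z$ and $b$ are bounded, and that $\nu$ is real or has bounded real part. Then
\begin{equation}\label{stirling}
B_{\nu,b}(z)\ll e^{\pi|\Im\nu|/2}(|\nu|+|z|)^{2\Re(z-s)-b-1}.
\end{equation}
To see this, note that $|X|+|Y|\asymp|\nu|+|z|$. If $\nu$ is real, then $X-\bar Y$ is real and bounded, so $|\Gamma(X)/\Gamma(Y)|\asymp|X|^{\Re(X-Y)}$. If $\Re\nu$ is bounded, then
$$|\Gamma(X)/\Gamma(Y)|\asymp|X|^{\Re X-1/2}|Y|^{1/2-\Re Y}e^{\pi(|\Im Y|-|\Im X|)/2}.$$
This gives \eqref{stirling} for $|Y|\geq|X|/2$, and it is exponentially small in $|\nu|+|z|$ otherwise.

In particular, the Mellin--Barnes integral for $J_\nu$ and Fubini's theorem give
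\begin{equation}\label{Hmellin}
H(x)=\int_{(3/2)}a_0(z)x^{2s-2z}\frac{dz}{2\pi i}\qquad(3<\Re s<4).
\end{equation}
We now introduce the difference operator
$$D_\lambda a(z):=(z-1+\lambda)a(z)+\frac{P(z-1)}{4\pi^2}a(z-1)$$
and define $a_{n+1}:=D_{2s+n}a_n$. Taken separately, each of the two terms loses a factor $|z|$. Their sum gains one.

\begin{lemma}\label{gain}
For $n\leq60$, $0<\Re s<4$ and $|\Re z|\leq70$, the function $a_n$ is holomorphic in $(s,z)$ and satisfies
$$a_n(z)\ll(1+|z|)^{2\Re(z-s)-n-1}.$$
\end{lemma}

\textbf{Proof.} Put $x_\pm=s+(b\pm\nu)/2$. We claim that
\begin{equation}\label{contig}
D_{2s+b}B_{\nu,b}=\frac{P(x_+)}\nu B_{\nu+1,b+1}+\frac{P(x_-)}\nu B_{\nu-1,b+1}.
\end{equation}
After division by $B_{\nu,b}(z)$, and with $y=z-1$, this reads
$$y+x_++x_--\frac{P(y)}{(y-x_+)(y-x_-)}=\frac1{x_+-x_-}\Big(\frac{P(x_+)}{x_+-y}+\frac{P(x_-)}{y-x_-}\Big).$$
This is the partial fraction decomposition, since $P$ is a monic cubic without quadratic term.

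We have $D_{2s+n}=D_{2s+b}-(b-n)$, and the last term vanishes if $b=n$. By induction, $D_{2s+n-1}\cdots D_{2s}B_{\nu,b}$ is therefore a combination, with coefficients $O(|\nu|^{2n})$, of boundedly many $B_{\nu+j,b'}$ with $|j|\leq n\leq b'\leq b+n$. The bound \eqref{stirling} applies to each of these, so the combination is
$$\ll|\nu|^{2n+140}e^{\pi|\Im\nu|/2}(1+|z|)^{2\Re(z-s)-n-1}.$$
It remains to integrate, using \eqref{measure}. \qed

\section{An integral transform}\label{integral}

Suppose first that $3<\Re s<4$. For real $x\neq0$ and $n\leq60$ let
\begin{equation}\label{psi}
\psi_n(x)=\frac12\sum_{\delta}\sgn(x)^\delta\int_{(\sigma)}\frac{a_n(z)}{\gamma_\delta(z)}|x|^{z-1}\frac{dz}{2\pi i}.
\end{equation}
By Lemma \ref{gain}, the quotient $a_n/\gamma_\delta$ is holomorphic and $O((1+|z|)^{1/2-\Re z-2\Re s-n})$ in $-70\leq\Re z\leq3/5$. So we may take any $\sigma\in[-2,3/5]$, and
\begin{equation}\label{psibound}
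\psi_n(x)\ll\min(|x|^{-2/5},|x|^{-3}).
\end{equation}
For $n=60$ we may take any $\sigma\in[-50,3/5]$, even in the larger range $0<\Re s<4$, and
\begin{equation}\label{psi60}
\psi_{60}(x)\ll\min(|x|^{-2/5},|x|^{-51}).
\end{equation}
For $3<\Re s<4$ and $-2<\Re z<3/5$ we define
\begin{equation}\label{defI}
I_\delta(z)=\int_{\mathbb R}e(x)\psi_0(x)\sgn(-x)^\delta|x|^{-z}dx,\qquad a^*_\pm(z)=\frac{\gamma_0(z)I_0(z)\pm\gamma_1(z)I_1(z)}2 .
\end{equation}

\begin{lemma}\label{astar}
{\rm a)} The functions $I_\delta$ and $a_\pm^*$ continue meromorphically in $(s,z)$ to $1/3<\Re s<4$, $-1\leq\Re z\leq12$. In this region $a^*_\pm(z)\ll|z|^{-25}$ for large $|\Im z|$, and $a^*_\pm$ is holomorphic where $\Re z>5/14$.\\
{\rm b)} If $3<\Re s<4$, then $I_\delta-(-1)^\delta a_0/\gamma_\delta$ is holomorphic in $-2<\Re z<8/5$.
\end{lemma}

\textbf{Proof.} a) Let $3<\Re s<4$ and $-2<\Re z<3/5$. In \eqref{psi}, the operator $x\frac d{dx}$ multiplies $a_n(z)$ by $z-1$. By \eqref{gamma}, multiplication by $2\pi ix$ replaces $a_n(z)$ with $P(z-1)a_n(z-1)/4\pi^2$. Hence
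$$\Big(x\frac d{dx}+2s+n\Big)\big(e(x)\psi_n(x)\big)=e(x)\psi_{n+1}(x).$$
We integrate by parts 60 times. The boundary terms vanish by \eqref{psibound}, and we obtain
$$I_\delta(z)\prod_{n=0}^{59}(z+2s+n-1)=\int_{\mathbb R}e(x)\psi_{60}(x)\sgn(-x)^\delta|x|^{-z}dx.$$
Write $e(x)=\sum_{j<12}(2\pi ix)^j/j!+e_{12}(x)$, where $e_{12}(x)\ll|x|^{12}$. By Mellin inversion the right hand side equals
$$(-1)^\delta\sum_{j<12}\frac{(2\pi i)^j}{j!}\frac{a_{60}(z-j)}{\gamma_{\delta+j}(z-j)}+\int_{\mathbb R}e_{12}(x)\psi_{60}(x)\sgn(-x)^\delta|x|^{-z}dx.$$
By \eqref{psi60}, the last integral is holomorphic and bounded for $0<\Re s<4$, $-1\leq\Re z\leq12$. This gives the continuation.

Now multiply by $\gamma_\delta(z)$. By \eqref{gamma}, the quotient $\gamma_\delta(z)/\gamma_{\delta+j}(z-j)$ is a polynomial of degree $3j$, so the sum over $j$ becomes holomorphic and bounded by Lemma \ref{gain}. The integral contributes a function that is holomorphic for $\Re z>\theta$ and $O(|z|^{35})$ for large $|\Im z|$. Finally we divide by the 60 linear factors, whose zeros lie in $\Re z<1/3$.

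b) The difference is the integral in \eqref{defI} with $e(x)-1$ in place of $e(x)$. By \eqref{psibound} it converges in the stated strip. \qed\medskip

For $(s,w)\in\Omega$ we can now define
\begin{equation}\label{trafo}
\mathscr T^\pm_{s',w'}\h:=(\mathscr L^\pm W_\pm,\mathscr L^{\hol}W_\pm),\qquad W_\pm(u)=\tfrac12a^*_\pm(s'-u/2).
\end{equation}
This is the transform of \cite{BK}. Indeed, for $3<\Re s<4$ and $\theta<\Re z<1/2$ we may insert $e(x)=\int\Gamma(\xi)(-2\pi ix)^{-\xi}\frac{d\xi}{2\pi i}$ into \eqref{defI}, where the contour is the line $\Re\xi=-3/5$, indented to pass through $1/10$. The double integral converges absolutely. Evaluating the $x$-integral by Mellin inversion shows that $W_\pm(-u)$ is the function $(\mathscr V^\pm_{s',w'}\widehat H)(u)$ of \cite[Section 7]{BK}.

\begin{lemma}\label{weak}
The pair $\mathscr T^\pm_{s',w'}\h$ is holomorphic in $(s,w)\in\Omega$ and weakly admissible, locally uniformly in $(s,w)$. Its first component is holomorphic in $(s,w,t)$ for $|\Im t|<1/8$ and meromorphic for $|\Im t|<1$.
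\end{lemma}

\textbf{Proof.} For $-16\leq\Re u\leq1/4$ we have $5/14<\Re(s'-u/2)<12$, so Lemmas \ref{astar} and \ref{decay} give all assertions but the last. For the last, move the contour in $\mathscr L^\pm W_\pm$ to a line in $2<\Re u<5/2$ that avoids the poles of $W_\pm$. The new integral is holomorphic for $|\Im t|<1$, and the finitely many residues are meromorphic in $(s,w,t)$. \qed

\section{A preliminary reciprocity formula}\label{prelim}

For $(s,w)\in\Omega_0$ put
$$H^*_\pm(x)=\int_{(3/2)}a^*_\pm(z)x^{2s'-2z}\frac{dz}{2\pi i},$$
so that $\widehat{H^*_\pm}(-u)=W_\pm(u)$. Moving the contour to $\Re z=1/2$ and to $\Re z=12$, we see that $H^*_\pm$ satisfies the hypothesis of \eqref{kuz2}.

\begin{prop}\label{prop}
Let $\h$ be admissible, $H=\mathscr K\h$ and $(s,w)\in\Omega_0$. Then
$$\mathcal E^+_{q,\ell}(s,w;H)=\sum_\pm\mathcal E^\pm_{\ell,q}(s',w';H^*_\pm)-\res_{z=0}I_0(z)Z_{q,\ell}(z).$$
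\end{prop}

\textbf{Proof.} Fix $c,d,m$ with $(c,d)=1$. By \eqref{voronoi} we have
\begin{align*}
U(z)&:=a_0(z)\,\Xi^+(c,d,m;z)=\frac12\sum_\delta\frac{a_0(z)}{\gamma_\delta(z)}\Phi_\delta(c,d,m;z),\\
U^*(z)&:=\sum_\pm a^*_\pm(z)\,\Xi^\pm(d,c,m;z)=\frac12\sum_\delta I_\delta(z)\Phi_\delta(d,c,m;z).
\end{align*}
On the line $\Re z=-1/2$ we open $\Phi_\delta$. Using \eqref{psi}, and Mellin inversion in \eqref{defI}, we find
\begin{align*}
\int_{(-1/2)}U(z)\frac{dz}{2\pi i}&=\sum_{n\neq0}A(m,|n|)\,e\Big(\frac{n\bar d}c\Big)\psi_0\Big(\frac n{cd}\Big),\\
\int_{(-1/2)}U^*(z)\frac{dz}{2\pi i}&=\sum_{n\neq0}A(m,|n|)\,e\Big(-\frac{n\bar c}d\Big)e\Big(\frac n{cd}\Big)\psi_0\Big(\frac n{cd}\Big).
\end{align*}
These are equal by \eqref{rec}.

We move both integrals to $\Re z=3/2$, which is permitted by \eqref{convex} and Lemmas \ref{gain} and \ref{astar}. In this strip $U$ has only the poles of $\Xi^+$. For $U^*$ we use the first expression in $\Re z>5/14$ and the second in $\Re z<3/5$. Thus there are no poles if $F$ is cuspidal. If $F=\E_0$, then $U$ can have a pole at $z=1$, and $U^*$ can have poles at $z=0$ and $z=1$. By Lemma \ref{astar}b, the function $U-U^*$ has the same polar part at $z=1$ as
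$$\frac12\sum_\delta\frac{a_0(z)}{\gamma_\delta(z)}\big(\Phi_\delta(c,d,m;z)-(-1)^\delta\Phi_\delta(d,c,m;z)\big).$$
Here $1/\gamma_1$ is regular, and the triple pole of $1/\gamma_0$ is cancelled by Lemma \ref{poles}a. So only $z=0$ contributes, and Lemma \ref{poles}b gives
$$\int_{(3/2)}U(z)\frac{dz}{2\pi i}=\int_{(3/2)}U^*(z)\frac{dz}{2\pi i}-\res_{z=0}I_0(z)(cd)^{1-z}\Phi^\flat(d,m;z),$$
where the residue is absent for cuspidal $F$. We apply $[\,\cdot\,]_{q,\ell}$ to this identity. The proposition follows from \eqref{Hmellin}, Lemma \ref{regroup} and the symmetry of \eqref{average}. \qed

\section{Local factors}\label{local}

For $p^e\,\|\,q$ and $\pi\in\mathcal S(q)$ put
$$E_p=\frac1{L_p(s,\pi\times F)L_p(w,\pi)}\sum_{b\geq0}\frac{p^{-2bs}}{\iota(p^k)}\sum_{i,j\geq0}\frac{\kappa_{p,k-v_p(c_\pi)}(i,j)A_{j,b}}{p^{iw+js}},\qquad k=\max(e-b,0),$$
and define
\begin{equation}\label{localq}
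\tilde L_q(s,w,\pi\times F):=\frac{q^2}{\phi(q)}\prod_{p\mid c_\pi}(1-p^{-2})\prod_{p\mid q}E_p.
\end{equation}
Here $L_p(s,\pi\times F)^{-1}=Q_p(\alpha p^{-s})Q_p(\beta p^{-s})$, where $L(X)^{-1}=(1-\alpha X)(1-\beta X)$. If $c_\pi=q$, then only $b=0$ contributes and $\alpha\beta=0$. Hence $E_p=1/\iota(p^e)$ and $\tilde L_q=1$.

For weakly admissible $\h$ and $(s,w)\in\Omega_0$ we have
\begin{equation}\label{dirichlet}
\mathcal M^\pm_{q,\ell}(s,w;\h)=\sum_{\ell\mid r}\sum_{n_1,n_2}\frac{A(n_2,n_1)}{n_2^sn_1^{2s}r^w}\mathcal A_{q/(q,n_1)}(\pm r,n_2;\h).
\end{equation}
Indeed, after inserting \eqref{defA} the right hand side converges absolutely, and the contribution of each $\pi$ is an Euler product. At $p\mid q$ it matches \eqref{moment} by the definition of $E_p$. At $p\nmid q$ we use Cauchy's identity and the Hecke recursion in the form
$$\sum_{j,b}\frac{A_{j,b}\lambda_\pi(p^j)}{p^{(j+2b)s}}=L_p(s,\pi\times F),\qquad\sum_{i\geq n}\frac{\lambda_\pi(p^i)}{p^{iw}}=L_p(w,\pi)\frac{\Lambda_\pi(p^n;w)}{p^{nw}}.$$

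Through the formula of Lemma \ref{kernel}, we may regard $E_p$ as a function of the Satake parameters $\alpha,\beta$ with $\alpha\beta=\chi_0$, whether or not they are unitary.

\begin{lemma}\label{locallemma}
The function $(1-\rho^2)E_p$ continues holomorphically to $(s,w)\in\Omega$, $|\alpha|\leq p^{1/2+4\eta}$, $|\beta|\leq p^\vartheta$, and is $O(p^{e(\theta-1+O(\eta))})$ there.
\end{lemma}

\textbf{Proof.} Put $X=p^{-w}$, $T_1=\alpha p^{-s}$ and $T_2=\beta p^{-s}$. Then $\sqrt pX$, $1/L(X)$, $\rho$ and $T_1$ are all $O(p^{O(\eta)})$. Moreover $p^{\theta+\eta}|T_2|\leq p^{-1/50}$, since $5/14+7/64<1/2-1/50$.

Fix $b$, and hence $k$. By Lemma \ref{kernel}, the series $(1-\rho^2)K_{k-v_p(c_\pi)}(X,Y)/L(X)$ is a linear combination of
$$(\sqrt pY)^j\quad(j\leq k-2)\qquad\text{and}\qquad(\sqrt pY)^jL(Y)\quad(j\leq k)$$
with holomorphic coefficients of size $O(p^{O(\eta)e})$. We have to replace each power $Y^i$ with $A_{i,b}p^{-is}$ and multiply by $Q_p(T_1)Q_p(T_2)$. A series of the first type gives
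$$p^{j(1/2-s)}A_{j,b}\,Q_p(T_1)Q_p(T_2)\ll p^{(\theta+O(\eta))(j+b+1)}.$$
A series of the second type gives
$$p^{j(1/2-s)}Q_p(T_2)\sum_{i_2\geq0}T_2^{i_2}\Big(Q_p(T_1)\sum_{i_1\geq0}A_{j+i_1+i_2,b}T_1^{i_1}\Big).$$
We evaluate the parenthesis by \eqref{three} and sum trivially over $i_2$. The result is holomorphic and $O(p^{\theta(j+b)+O(\eta)(j+b+1)})$. Altogether,
$$(1-\rho^2)E_p\ll p^{O(\eta)e}\sum_{b\geq0}p^{(\theta-1+O(\eta))(k+b)},$$
and the lemma follows from $k+b=\max(e,b)$. \qed\medskip

We record two consequences. For $\pi\in\mathcal S(q)$ we have $|\rho|\leq0.95$, so $\tilde L_q$ is holomorphic and $O(q^{\theta+O(\eta)})$ on $\Omega$, uniformly in $\pi$. Next, for $\pi=E_{t,\mathrm{triv}}$ and $\tau=it$ put
$$G_{q,\ell}(\tau)=\frac{\phi(q)}{q^2}\tilde L_q(s,w,\pi\times F)\frac{\Lambda_\pi(\ell;w)}{\ell^w},\qquad\Delta_q(\tau)=\prod_{p\mid q}(1-p^{2\tau-1})(1-p^{-2\tau-1}).$$
Both functions are even, and the factor of $\Delta_q$ at $p$ is $(1+1/p)^2(1-\rho^2)$. Since $\lambda_\pi(n)\ll n^{|\Re\tau|+\eta}$, the product $\Delta_qG_{q,\ell}$ is holomorphic for $(s,w)\in\Omega$, $|\Re\tau|<1/2+4\eta$, and there
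\begin{equation}\label{Gbound}
\Delta_q(\tau)G_{q,\ell}(\tau)\ll q^{\theta-1}(q\ell)^{O(\eta)},\qquad\Delta_q(\tau)\ll q^{O(\eta)}.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{proof}

\subsection{Analytic continuation}
Let $(s,w)\in\Omega_0$. We apply in turn \eqref{dirichlet}, \eqref{kuz1}, Proposition \ref{prop}, \eqref{kuz2} and again \eqref{dirichlet}. This gives
\begin{equation}\label{start}
\mathcal M^+_{q,\ell}(s,w;\h)=\mathcal D_\ell(s,w)\mathscr N\h-\res_{z=0}I_0(z)Z_{q,\ell}(z)+\sum_\pm\mathcal M^\pm_{\ell,q}(s',w';\mathscr T^\pm_{s',w'}\h),
\end{equation}
where
\begin{equation}\label{diag}
\mathcal D_\ell(s,w):=\sum_{\ell\mid n_2}\sum_{n_1}\frac{A(n_2,n_1)}{n_2^{s+w}n_1^{2s}}=L(s+w,F)L(2s,\tilde F)\,g_\ell(s,w).
\end{equation}
By \eqref{hecke}, the Euler factor of $g_\ell$ at $p\nmid\ell$ is $1-p^{-3s-w}$. Estimating the other factors trivially, we see that $g_\ell$ is holomorphic and $O(\ell^{\theta-1+O(\eta)})$ on $\Omega$. The residue in \eqref{start} is meromorphic on $\Omega$ by Lemmas \ref{euler} and \ref{astar}. It remains to continue the moments.

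The trivial character contributes $\int_{(0)}\mathcal G(\tau)\frac{d\tau}{2\pi i}$ to $\mathcal M^\pm_{q,\ell}(s,w;\h)$, where
$$\mathcal G(\tau)=\frac{L(s+\tau,F)L(s-\tau,F)\zeta(w+\tau)\zeta(w-\tau)}{\zeta(1+2\tau)\zeta(1-2\tau)}\,h(i\tau)\,G_{q,\ell}(\tau).$$
For $v\in\{s,w\}$ let $R^{(v)}=2\res_{\tau=1-v}\mathcal G(\tau)$. The residue is taken for generic $(s,w)$ and defines a meromorphic function on the part of $\Omega$ where $\Re v<3/2$. The pole has order at most 3 for $v=s$ and at most 1 for $v=w$, as one sees near $\Re v=1$, where $h(i\tau)G_{q,\ell}(\tau)$ is regular. By Lemma \ref{weak}, all of this applies to the dual moments as well.

\begin{lemma}\label{cont}
The function $\mathcal M^+_{q,\ell}(s,w;\h)+\sum_{\Re v<1}R^{(v)}$, defined for $\Re s,\Re w\neq1$, extends to a meromorphic function on $\Omega$. The corresponding statement holds for the dual moments.
\end{lemma}

\textbf{Proof.} We combine the convexity bound, the standard lower bounds for $L(1,\Ad^2\pi)$ and Lemma \ref{locallemma}. They show that for fixed $q,\ell$ the integrand in \eqref{moment} is $O(|t|^{-10})$, respectively $O(k^{-10})$, for large $|t|$ or $k$. By Weyl's law, the cusp forms and the nontrivial characters therefore contribute a holomorphic function on $\Omega$. The same holds for the trivial character where $\Re s,\Re w\neq1$.

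Near a point at which $\Re v=1$ for one or both $v\in\{s,w\}$, we indent the $\tau$-contour to the right of the points $\pm(1-v)$. The new integral is holomorphic near that point. It exceeds the old one by the residue at $v-1$ if $\Re v>1$, and by the residue at $1-v$ if $\Re v<1$. Since $\mathcal G$ is even, these residues are $-R^{(v)}/2$ and $R^{(v)}/2$. So adding $R^{(v)}$ in $\Re v<1$ removes the jump. \qed\medskip

Let $\Omega_1$ be the part of $\Omega$ where $s,w,s',w'$ all have real part less than 1. It is an open set containing the region of Theorem \ref{thm1}. Put $R_{q,\ell}(s,w;\h)=R^{(s)}+R^{(w)}$. By Lemma \ref{cont}, the identity \eqref{start} continues to the identity \eqref{final} on $\Omega_1$, with
\begin{equation}\label{main}
\begin{split}
\mathcal N_{q,\ell}(s,w;\h):={}&\mathcal D_\ell(s,w)\mathscr N\h-\res_{z=0}I_0(z)Z_{q,\ell}(z)\\
&-R_{q,\ell}(s,w;\h)+\sum_\pm R_{\ell,q}(s',w';\mathscr T^\pm_{s',w'}\h).
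\end{split}
\end{equation}
The moments in \eqref{final} are holomorphic on $\Omega_1$, and hence so is $\mathcal N_{q,\ell}$. In view of Lemma \ref{weak}, only \eqref{bound} remains to be shown.

\subsection{The size of the main term}
Each residue in \eqref{main} is a linear combination of derivatives of order at most 2, either of the holomorphic factor in Lemma \ref{euler}, or of $G_{q,\ell}$ or $G_{\ell,q}$. The coefficients are meromorphic functions of $(s,w)$ that do not depend on $q,\ell$. We bound the derivatives by Cauchy's estimate, using Lemma \ref{euler} and applying the quotient rule to \eqref{Gbound}. Together with \eqref{diag} and the inequality $|1-e^\xi|\geq|\sin\Im\xi|$, this gives
$$|\mathcal N_{q,\ell}|\leq C(s,w)\,(\ell^{\theta-1}+q^{\theta-1})(q\ell)^{O(\eta)}\prod_{p\mid q\ell}\ \prod_{v\in\{s,w,s',w'\}}|\sin(2\Im v\log p)|^{-6}$$
on any closed ball in $\Omega_1$. Here $C\geq1$ is a finite sum of absolute values of meromorphic functions that do not depend on $q,\ell$, so $\log C$ is integrable.

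Since $\mathcal N_{q,\ell}$ is holomorphic, $\log|\mathcal N_{q,\ell}|$ is at most its mean over a small ball around the given point. The mean of $-\log|\sin(2\Im v\log p)|$ over a fixed ball is bounded uniformly in $p$. Hence
$$\mathcal N_{q,\ell}(s,w;\h)\ll(\ell^{\theta-1}+q^{\theta-1})(q\ell)^{O(\eta)}$$
at every point of $\Omega_1$. As $\eta$ is arbitrarily small, this proves \eqref{bound} for $F=\E_0$.

For cuspidal $F$ we can separate $q$ from $\ell$. Here $Z_{q,\ell}=0$ and $R^{(s)}=0$, so only simple poles contribute. Writing $R_q=R_{q,1}(s,w;\h)$ and $R'_\ell=\sum_\pm R_{\ell,1}(s',w';\mathscr T^\pm_{s',w'}\h)$, we obtain
\begin{equation}\label{cusp}
\mathcal N_{q,\ell}=\mathcal D_\ell\,\mathscr N\h-R_q\,\Lambda^*(\ell;w)+R'_\ell\,\Lambda^*(q;w'),
\end{equation}
where $\Lambda^*(\ell;w)$ is the value of $\ell^{-w}\Lambda_\pi(\ell;w)$ at $\tau=1-w$. It is multiplicative in $\ell$, with
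$$\Lambda^*(p^n;w)=p^{-n}+\Big(1-\frac1p\Big)\sum_{j=0}^{n-1}p^{-j}p^{(n-j)(1-2w)}.$$
So it is entire, and $|\Lambda^*(\ell;w)|\leq1$ for $\Re w\geq1/2$. Now $\mathcal D_\ell$ and
$$R_1=\frac{2L(1+s-w,F)L(s+w-1,F)}{\zeta(3-2w)}h(i(1-w))$$
are holomorphic on $\Omega_1$. Using \eqref{cusp} for the pairs $(1,1)$, $(q,1)$ and $(1,\ell)$, we see in turn that $R'_1$, $R_q$ and $R'_\ell$ are holomorphic. The mean value argument therefore applies to each of them, and gives $R_q\ll q^{\theta-1+O(\eta)}$ and $R'_\ell\ll\ell^{\theta-1+O(\eta)}$. In the region of the theorem we have $\Re w,\Re w'\geq1/2$, so \eqref{diag} and \eqref{cusp} yield the first bound in \eqref{bound}. \qed

\end{document}
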